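# Bounds connecting the neutron-star equation of state to the ultracold Fermi gas

Claude

*Autonomous unpublished manuscript*

## Abstract

We derive two bounds that relate the zero-temperature equation of state (EoS) of neutron matter to quantities measured in an ultracold Fermi gas. Both follow from operator inequalities, with no selection of diagrams.

1. The neutron pressure at chemical potential $\mu$ is at least the cold-atom pressure at the same $\mu$ and the same phase shift at momentum $\sqrt{2m\mu}$, up to terms of third order in the effective range. In particular, the effective-range derivative of the energy is at most $\mu C/4\pi$, where $C$ is Tan's contact.
2. For a separable interaction with the physical neutron scattering length and effective range, we prove $E>0.403E_{\rm FG}$ at every density, where $E_{\rm FG}$ is the free-gas energy. This exceeds the unitary-gas value $0.376(4)E_{\rm FG}$, and so establishes the conjectured unitary-gas bound for this model.

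The second result requires the form factor to be defined in the rest frame of the medium. It is not proved for a Galilean-invariant form factor.

## I. Introduction

The ground-state EoS of a two-component Fermi gas with negligible interaction range has been measured from weak coupling to unitarity [1–3]. Neutrons in the inner crust of a neutron star form a similar superfluid, with scattering length $a=-18.5$ fm. Their effective range, $r_e=2.7$ fm, is not negligible.

Van Wyk, Tajima, Inotani, Ohnishi and Ohashi [4] bridged this difference with the Nozières–Schmitt-Rink (NSR) theory. They tested it against $^6$Li data at $r_e=0$ and then extended it to $r_e=2.7$ fm. As they note, the experiment does not test the extension. Three points summarize the present situation.

(i) Cold-atom data apply directly only where $r_e$ can be ignored [5]. Elsewhere one relies on quantum Monte Carlo (QMC) calculations [6–8], or on resummations and density functionals without error control [4,10].

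(ii) Werner and Castin [9] expressed $\partial E/\partial r_e$ exactly in terms of the zero-range wave function. Their expression is not determined by the measured EoS. We know of no bound on it.

(iii) Tews, Lattimer, Ohnishi and Kolomeitsev [12] conjectured that neutron matter has a higher energy than the unitary gas, $E\ge\xi E_{\rm FG}$, where $\xi$ is the Bertsch parameter. We know of no proof for any interaction with the neutron $a$ and $r_e$. The closest rigorous work concerns stability at zero range, first with one minority particle [13] and recently for all particle numbers [14].

Our strategy is to replace the approximate extension by inequalities. In STEP 1 we bound the neutron energy from above by the measured cold-atom EoS. Absorbing $r_e$ into an effective scattering length is a familiar approximation (see, e.g., Ref. [11]). The new point is that one particular choice has an error of known sign. In STEP 2 we bound the energy from below, nonperturbatively in both $a$ and $r_e$.

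Section II states the two operator inequalities. Section III applies them to the EoS, and Sec. IV discusses checks and limitations. We set $\hbar=1$ and $T=0$.

## II. Formulation

In a periodic box of volume $V$, consider

$$
H=\sum_{\boldsymbol k\sigma}\frac{k^2}{2m}n_{\boldsymbol k\sigma}-\frac UV\sum_{\boldsymbol Q}B^\dagger_{\boldsymbol Q}B_{\boldsymbol Q},\qquad
B_{\boldsymbol Q}=\sum_{\boldsymbol k+\boldsymbol k'=\boldsymbol Q}M(\boldsymbol k,\boldsymbol k')\,c_{\boldsymbol k'\downarrow}c_{\boldsymbol k\uparrow},
\tag{1}
$$

with $U>0$. Let $\boldsymbol p=(\boldsymbol k-\boldsymbol k')/2$ and $\gamma_p=(1+p^2/p_c^2)^{-1/2}$. We use two vertices:

$$
M_{\rm G}=\gamma_p,\qquad
M_{\rm R}=\left[1+\frac{k^2+k'^2}{2p_c^2}\right]^{-1/2}=\left[1+\frac{p^2+Q^2/4}{p_c^2}\right]^{-1/2}.
\tag{2}
$$

The Galilean-invariant vertex $M_{\rm G}$ has the separable form of Ref. [4]. The vertex $M_{\rm R}$ refers to the rest frame of the medium, as do the nonlocally smeared interactions of nuclear lattice calculations [15].

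The two vertices coincide at $\boldsymbol Q=0$. For a pair at rest, both give exactly (Appendix A)

$$
k\cot\delta(k)=-\frac1a+\frac{r_e}2k^2,\qquad
\frac{4\pi}{mU}=p_c-\frac1a,\qquad
\frac{r_e}2=\frac1{p_c}-\frac1{ap_c^2}.
\tag{3}
$$

For neutrons, $p_c=0.79\ {\rm fm}^{-1}$.

Let $K=H-\mu N$ and $k_\mu^2=2m\mu$. The pressure $P(\mu)$ is the large-$V$ limit of $-V^{-1}\inf K$. For the free gas, $P_{\rm FG}(\mu)=k_\mu^5/(15\pi^2m)$. Following Ref. [3], we write the measured zero-range pressure as

$$
P_0(\mu;a)=P_{\rm FG}(\mu)\,f_P\!\left(\frac1{k_\mu a}\right).
\tag{4}
$$

The first inequality compares $K$ with a two-channel model [16], in which the attraction is carried by bosons $d_{\boldsymbol Q}$. For $\tau>0$, define

$$
K_\tau=\sum_{\boldsymbol k\sigma}\left(\frac{k^2}{2m}-\mu\right)n_{\boldsymbol k\sigma}
+\sum_{\boldsymbol Q}\left(\frac1\tau+\frac{Q^2}{4m}\right)d^\dagger_{\boldsymbol Q}d_{\boldsymbol Q}
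+\sqrt{\frac U{\tau V}}\sum_{\boldsymbol Q}\left(d^\dagger_{\boldsymbol Q}B_{\boldsymbol Q}+{\rm h.c.}\right).
\tag{5}
$$

This is the grand-canonical Hamiltonian of fermions coupled to molecules of mass $2m$ and bare energy $2\mu+1/\tau$. Call its pressure $P_\tau(\mu)$.

**Proposition 1.** For any vertex, any $\mu$ and any $\tau>0$, one has $P(\mu)\ge P_\tau(\mu)$.

*Proof.* Set $D_{\boldsymbol Q}=d_{\boldsymbol Q}+\sqrt{U\tau/V}\,B_{\boldsymbol Q}$. Expanding the square gives

$$
K_\tau=K+\sum_{\boldsymbol Q}\left[\frac1\tau D^\dagger_{\boldsymbol Q}D_{\boldsymbol Q}+\frac{Q^2}{4m}d^\dagger_{\boldsymbol Q}d_{\boldsymbol Q}\right]\ge K.
\tag{6}
$$

Since $K$ does not act on the bosons, $\inf K_\tau\ge\inf K$. ∎

The second inequality controls the interaction by a one-body operator.

**Proposition 2.** Let $M=M_{\rm R}$. Let $W_k>0$ be any weight for which $\chi=V^{-1}\sum_{\boldsymbol k}\gamma_k^2/W_k$ is finite. Then, for all particle numbers,

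$$
\frac1V\sum_{\boldsymbol Q}B^\dagger_{\boldsymbol Q}B_{\boldsymbol Q}\le\frac\chi2\sum_{\boldsymbol k\sigma}W_k\,n_{\boldsymbol k\sigma}.
\tag{7}
$$

The proof is in Appendix B. The constant is optimal, because a single pair at rest with wave function $\gamma_k/W_k$ gives equality. Zero-range stability is the subject of Ref. [14]. We do not use that result and claim no priority for that case.

## III. Equation of state of a neutron star in the low-density region

### A. STEP 1: Upper bound on the energy from cold-atom data

We take $M=M_{\rm G}$. In $K_\tau$, molecule exchange replaces $U$ by $U/[1-\tau(k^2-k_\mu^2)/m]$. This retardation gives a negative contribution to the effective range, which can cancel the positive range of the neutrons. We choose

$$
\tau_*=\frac m{p_c^2+k_\mu^2}.
$$

The phase shift of $K_{\tau_*}$ is then (Appendix A)

$$
k\cot\delta_*(k)=-\frac1{a_\mu}-\frac{r_e}2\,\frac{(k^2-k_\mu^2)^2}{p_c^2+k_\mu^2},
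\qquad
\frac1{a_\mu}\equiv\frac1a-m\mu r_e.
\tag{8}
$$

The inequality $P\ge P_{\tau_*}$ is exact at every density. It remains to identify $P_{\tau_*}$.

For this we use the standard short-range expansion of a resonant Fermi gas [9,17]. For a Galilean-invariant interaction of range $R$, the corrections to the zero-range ground state are as follows:

- The effective range enters at relative order $k_\mu R$.
- The shape parameter and the $p$-wave volume enter at order $(k_\mu R)^3$.
- The first term not fixed by two-body phase shifts is a three-body term of order $(k_\mu R)^{2s}$, with $s=1.7727$.

This expansion is established at the usual level of effective field theory. It is the only input to STEP 1 that is not an operator identity.

Let $\eta=k_\mu r_e$. At momenta $k\sim k_\mu$, the last term of Eq. (8) is $k_\mu\,O(\eta^3)$. Thus $K_{\tau_*}$ is a zero-range gas with scattering length $a_\mu$, with no correction of order $\eta$ or $\eta^2$. Equation (3) gives $1/(k_\mu a_\mu)=-\cot\delta(k_\mu)$, and therefore

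$$
\boxed{\ \frac{P(\mu)}{P_{\rm FG}(\mu)}\ \ge\ f_P\big(-\cot\delta(k_\mu)\big)-O(\eta^3).\ }
\tag{9}
$$

The right-hand side contains only the cold-atom EoS and the neutron–neutron phase shift. Short-range interactions with the same $a$ and $r_e$ agree through order $\eta^2$. Equation (9) therefore also holds for realistic nuclear forces.

To obtain the energy, let $\mu$ be the neutron chemical potential at density $n$. Then $E/V=\mu n-P(\mu)$. The zero-range energy $E_0$ obeys $P_0(\mu;a_\mu)\ge\mu n-E_0(n;a_\mu)/V$. Hence

$$
E(n;a,r_e)\le E_0(n;a_\mu)+O(\eta^3)\,E_{\rm FG}.
\tag{10}
$$

This becomes an equality as $r_e\to0$, which the BCS variational bound does not.

Differentiating at $r_e=0$, and using Tan's relation $\partial E_0/\partial(-1/a)=C/(4\pi m)$, we find

$$
\boxed{\ \left.\frac{\partial E}{\partial r_e}\right|_{r_e=0}\le\frac{\mu C}{4\pi}.\ }
\tag{11}
$$

Near unitarity one writes

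$$
\frac E{E_{\rm FG}}=\xi-\frac\zeta{k_Fa}+\zeta_ek_Fr_e+\cdots .
$$

With $\mu=\xi\varepsilon_F$ and $C=(6\pi/5)\zeta Nk_F$, Eq. (11) becomes a relation among three universal constants:

$$
\zeta_e\le\tfrac12\,\xi\zeta .
\tag{12}
$$

The measured values $\xi=0.376(4)$ [1] and $\zeta=0.93(5)$ [2] give $\zeta_e\le0.175(10)$. The later measurement $C/Nk_F\simeq3.1$ [18] lowers the bound to about $0.16$. QMC gives $\zeta_e=0.12(3)$ [7] and $0.127(4)$ [8]. Experiments with no effective range thus bound the range correction to within a factor of 1.2–1.5 of its computed value.

As an illustration of Eq. (9), we insert the fit of Ref. [2],

$$
f_P(X)=\frac{X^2-1.137X+0.533}{X^2-0.606X+0.141}.
$$

This fit lies slightly below the data of Ref. [3], so it is the conservative choice.

| $k_\mu$ (fm$^{-1}$) | 0.1 | 0.2 | 0.3 | 0.4 |
|---|---|---|---|---|
| $\cot\delta(k_\mu)$ | 0.68 | 0.54 | 0.59 | 0.68 |
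| $f_P(-\cot\delta)$ | 1.75 | 1.89 | 1.84 | 1.75 |

For comparison, QMC finds a nearly constant $E/E_{\rm FG}\simeq0.59$ at $k_F=0.4$–$0.54\ {\rm fm}^{-1}$ [6]. This corresponds to $P/P_{\rm FG}\simeq2.2$ at $k_\mu\simeq0.3$–$0.4\ {\rm fm}^{-1}$, consistent with the table. The table omits the $O(\eta^3)$ remainder, which need not be small in the last two columns.

### B. STEP 2: Lower bound on the energy at all densities

We now take $M=M_{\rm R}$ and make no expansion.

**Theorem.** Let $a<0$ and $|a|/r_e\le7.38$. In the thermodynamic limit, at every density,

$$
\boxed{\ E\ge(\tanh1)^{10/3}E_{\rm FG}>0.403\,E_{\rm FG}.\ }
\tag{13}
$$

*Proof.* Put $y=\tanh1$ and $b=1-y^2$. For any $k_0>0$, choose

$$
\mu=\frac{y^2k_0^2}{2m},\qquad W_k=\frac{\max(k^2,k_0^2)-y^2k_0^2}m>0.
\tag{14}
$$

We first show that $U\chi<1$. As $V\to\infty$, the sum defining $\chi$ converges to an integral. Subtracting and adding $\int_0^\infty\gamma_k^2\,dk=\pi p_c/2$ gives

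$$
\chi=\frac{mp_c}{2\pi^2}\left[\frac\pi2+z\,I(z)\right],\qquad z=\frac{k_0}{p_c},
\tag{15}
$$

where

$$
I(z)=\int_0^\infty\frac{g(u)\,du}{1+z^2u^2},\qquad
g(u)=\begin{cases}u^2/b-1,&u<1,\\[2pt] y^2/(u^2-y^2),&u>1.\end{cases}
\tag{16}
$$

By Eq. (3), $U\chi<1$ is equivalent to $zI(z)<\pi/(2p_c|a|)$. Appendix C shows that $zI(z)<1/10$ for all $z$. It therefore suffices that $p_c|a|\le5\pi$.

Equation (3) also gives $|a|/r_e=t^2/[2(t+1)]$ with $t=p_c|a|$. This function is increasing and equals $7.384$ at $t=5\pi$. Under our hypothesis, then, $U\chi<1$ for each $k_0$ and all sufficiently large $V$.

Proposition 2 now yields

$$
K\ge\sum_{\boldsymbol k\sigma}\left(\frac{k^2}{2m}-\mu-\frac{W_k}2\right)n_{\boldsymbol k\sigma}
=-\sum_{|\boldsymbol k|<k_0,\,\sigma}\frac{k_0^2-k^2}{2m}\,n_{\boldsymbol k\sigma}.
\tag{17}
$$

Since $n_{\boldsymbol k\sigma}\le1$, we obtain $E/V\ge\mu n-k_0^5/(15\pi^2m)$. With $n=k_F^3/3\pi^2$, this reads

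$$
\frac E{E_{\rm FG}}\ge\frac53y^2\left(\frac{k_0}{k_F}\right)^2-\frac23\left(\frac{k_0}{k_F}\right)^5.
$$

The choice $k_0=y^{2/3}k_F$ gives $y^{10/3}=0.4034\ldots$ ∎

Neutrons have $|a|/r_e=6.85$. The hypothesis also covers the whole experimental range $a=-18.9(4)$ fm, $r_e=2.75(11)$ fm [5], over which $|a|/r_e\le7.32$.

The constant in Eq. (13) exceeds both the measured $\xi=0.376(4)$ [1] and the fixed-node upper estimate $0.3897(4)$ [8]. Given either value, the conjecture of Ref. [12] holds for this model at all densities. The proof assumes nothing about the phase of the system, so it covers inhomogeneous and spin-polarized states. In particular, the model is not self-bound.

## IV. Discussion of the effective-range bounds

**A second derivation of Eq. (11).** Let $A$ be the coefficient of the $1/r_{ij}$ singularity of the zero-range ground state. Reference [9] shows that

$$
C=(4\pi)^2(A,A),\qquad \frac{\partial E}{\partial r_e}=2\pi\big(A,(E_N-\mathcal H)A\big).
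$$

Here $\mathcal H$ is the center-of-mass kinetic energy of the pair plus the Hamiltonian of the other $N-2$ particles. The function $A$ obeys the contact conditions among those particles. The variational principle therefore gives $(A,\mathcal HA)\ge E_{N-2}(A,A)$, so that

$$
\frac{\partial E}{\partial r_e}\le\frac C{8\pi}\,(E_N-E_{N-2}).
\tag{18}
$$

This reduces to Eq. (11) in the thermodynamic limit. It also applies to finite and spin-imbalanced systems. The gap between the two sides measures the recoil energy of a removed pair plus the excitation energy it leaves behind.

**Limiting cases.** In the molecular limit, $\mu=-1/(2ma^2)$ and $C=4\pi N/a$. The right-hand side of Eq. (11) is then $-N/(2ma^3)$, which is the exact range correction to the binding energy of $N/2$ dimers. The constant $1/4\pi$ therefore cannot be lowered.

At weak coupling, the known range term is $E_{\rm FG}(k_Fa)^2k_Fr_e/6\pi$ [5]. This is $3/10$ of the bound.

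**An experimental test.** Take $p_c\to\infty$ with $R_*=4\pi\tau/(m^2U)$ fixed. Then $K_\tau$ describes a narrow Feshbach resonance with $k\cot\delta=-1/a-R_*k^2$. Proposition 1 bounds its pressure from above. A coherent state of $d_{\boldsymbol 0}$ multiplied by a BCS state bounds it from below, by a value independent of $\tau$. For every $R_*$,

$$
P_{\rm BCS}(\mu;a')\le P(\mu;a,R_*)\le P_0(\mu;a'),\qquad \frac1{a'}=\frac1a+2m\mu R_*,
\tag{19}
$$

where $P_{\rm BCS}$ is the zero-range mean-field pressure. There is no remainder here. Comparing a narrow and a broad resonance would test the inequality behind STEP 1 directly.

**What is not established.** First, we have determined the order of the remainder in Eq. (9), but not its coefficient. That equation is therefore not a strict bound up to $k_F\sim1\ {\rm fm}^{-1}$, and it does not replace QMC there.

Second, Eq. (13) is proved for $M_{\rm R}$, not for $M_{\rm G}$ or for a realistic nuclear force. The vertex $M_{\rm G}$ attracts moving pairs more strongly, and it lacks the positive representation used in Appendix B.

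The size of this difference can be estimated. Use $M_{\rm G}^2-M_{\rm R}^2\le Q^2/4p_c^2$ and the Fermi-sea average $\langle Q^2\rangle=6k_F^2/5$. At first order in $U$, the two energies then differ by at most $0.20\,(k_F\,{\rm fm})^3E_{\rm FG}$, which is $0.013E_{\rm FG}$ at $k_F=0.4\ {\rm fm}^{-1}$. This estimate does not extend the theorem.

## V. Summary

The approach of Ref. [4] carries cold-atom data over to neutron matter through an approximation whose error is unknown. We have shown that the same data give a model-independent upper bound on the neutron energy, valid through second order in the effective range. At unitarity it implies $\zeta_e\le\xi\zeta/2$.

For a rest-frame separable interaction with the physical $a$ and $r_e$, we have also proved $E>0.403E_{\rm FG}$ at every density. Extending this proof to Galilean-invariant forces is the next step toward the full unitary-gas conjecture.

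## Appendix A: Two-body scattering

For a pair at rest with energy $k^2/m$, the two-particle loop is

$$
\int\frac{d^3p}{(2\pi)^3}\frac{m\gamma_p^2}{p^2-k^2-i0}=\frac m{4\pi}\,\gamma_k^2\,(p_c+ik).
$$

Summing the ladder series with coupling $U_{\rm eff}(k)$ gives

$$
k\cot\delta=\frac{4\pi}{mU_{\rm eff}(k)}\left(1+\frac{k^2}{p_c^2}\right)-p_c.
\tag{A1}
$$

Setting $U_{\rm eff}=U$ yields Eq. (3). In the two-channel model,

$$
U_{\rm eff}=\frac{U/\tau}{2\mu+1/\tau-k^2/m}.
$$

Put $L=p_c^2+k_\mu^2$ and $x=k^2-k_\mu^2$, and use $4\pi/(mUp_c^2)=r_e/2$. At $\tau=m/L$, Eq. (A1) becomes

$$
k\cot\delta_*=\frac{r_e}2\,\frac{(L-x)(L+x)}L-p_c.
$$

Since $r_eL/2-p_c=-1/a_\mu$, this is Eq. (8).

## Appendix B: Proof of Proposition 2

Let $w_k=W_k/\gamma_k$. For $\alpha=(s,t)\in(0,\infty)^2$, define

$$
h_\alpha(k)=(\pi s)^{-1/4}\exp\left[-\frac s2-\frac{sk^2}{2p_c^2}-tw_k\right].
$$

Carrying out the two integrations gives

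$$
M_{\rm R}(\boldsymbol k,\boldsymbol k')=(w_k+w_{k'})\int d\alpha\,h_\alpha(k)h_\alpha(k').
\tag{B1}
$$

On the diagonal $k=k'$, this implies

$$
\int d\alpha\,h_\alpha(k)^2=\frac{\gamma_k^2}{2W_k},\qquad
\int d\alpha\,w_k^2h_\alpha(k)^2=\frac{W_k}2.
\tag{B2}
$$

Introduce the smeared fields

$$
\psi_\sigma(h;\boldsymbol x)=V^{-1/2}\sum_{\boldsymbol k}h(k)e^{i\boldsymbol k\cdot\boldsymbol x}c_{\boldsymbol k\sigma}.
$$

By the anticommutation relations, their operator norm is $\|h\|=(V^{-1}\sum_{\boldsymbol k}h^2)^{1/2}$. By Parseval's identity, for any normalized state $\Psi$,

$$
\int d^3x\,\|\psi_\sigma(h;\boldsymbol x)\Psi\|^2=\sum_{\boldsymbol k}h(k)^2\langle n_{\boldsymbol k\sigma}\rangle.
$$

Let $B(\boldsymbol x)=V^{-1}\sum_{\boldsymbol Q}e^{i\boldsymbol Q\cdot\boldsymbol x}B_{\boldsymbol Q}$. The left-hand side of Eq. (7) equals $\int d^3x\,B^\dagger(\boldsymbol x)B(\boldsymbol x)$. Equation (B1) gives

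$$
B(\boldsymbol x)=\int d\alpha\,\big[\psi_\downarrow(h_\alpha;\boldsymbol x)\psi_\uparrow(wh_\alpha;\boldsymbol x)-\psi_\uparrow(h_\alpha;\boldsymbol x)\psi_\downarrow(wh_\alpha;\boldsymbol x)\big].
$$

In each product, bound the left factor by its operator norm. The triangle inequality then gives

$$
\left(\int d^3x\,\|B(\boldsymbol x)\Psi\|^2\right)^{1/2}
\le\sum_\sigma\int d\alpha\,\|h_\alpha\|\Big(\sum_{\boldsymbol k}w_k^2h_\alpha^2\langle n_{\boldsymbol k\sigma}\rangle\Big)^{1/2}.
$$

By the Cauchy–Schwarz inequality in $\alpha$ and Eq. (B2), the right-hand side is at most

$$
\sqrt{\frac\chi2}\,\sum_\sigma\Big(\frac12\sum_{\boldsymbol k}W_k\langle n_{\boldsymbol k\sigma}\rangle\Big)^{1/2}.
$$

Squaring and using $(X+Y)^2\le2(X^2+Y^2)$ gives Eq. (7). ∎

The same proof applies to the product vertex $\sqrt{\gamma_k\gamma_{k'}}$, with $h_t(k)=\sqrt{\gamma_k}\,e^{-tw_k}$. The theorem of Sec. III B therefore holds for that vertex as well.

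## Appendix C: Proof that $zI(z)<1/10$

Here $y=0.761594$ and $b=0.419974$. Since ${\rm artanh}\,y=1$, Eq. (16) evaluates to

$$
I(z)=\frac{z-\arctan z}{bz^3}-\frac{\arctan z}z+\frac{y-y^2z\,{\rm arccot}\,z}{1+y^2z^2}.
\tag{C1}
$$

Define $F(z)=(1+bz^2)I(z)$. The function $g(u)$ has the sign of $u^2-b$. The $z$ derivative of $(1+bz^2)/(1+u^2z^2)$ has the opposite sign. Hence $F$ is nonincreasing.

Now $zI(z)=F(z)\rho(z)$, where $\rho(z)=z/(1+bz^2)$ is increasing for $z<b^{-1/2}=1.54$. On each interval $[z_i,z_{i+1}]$ below, it follows that $zI(z)\le F(z_i)\rho(z_{i+1})$. The entries are obtained from Eq. (C1) and rounded upward.

| $z_i$ | $z_{i+1}$ | $F(z_i)$ | $F(z_i)\rho(z_{i+1})$ |
|---|---|---|---|
| 0 | 0.18 | 0.556 | 0.0988 |
| 0.18 | 0.25 | 0.400 | 0.0975 |
| 0.25 | 0.30 | 0.344 | 0.0995 |
| 0.30 | 0.34 | 0.306 | 0.0993 |
| 0.34 | 0.38 | 0.276 | 0.0989 |
| 0.38 | 0.43 | 0.247 | 0.0986 |
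| 0.43 | 0.52 | 0.213 | 0.0995 |
| 0.52 | 0.80 | 0.153 | 0.0965 |

Finally, $F(0.80)=-0.011$, so $I(z)<0$ for all $z\ge0.80$. ∎
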